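\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\Nic{\overline{\nabla}_{\infty}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Diffusion approximation for the formation of the zero-range
condensate in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beltr\'an, Jara and Landim showed that the condensate of a zero-range process
on a fixed finite set is formed according to an absorbed diffusion, and left
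open the case in which the number of sites grows with the number $N$ of
particles. Here we obtain the diffusion limit in that case, for symmetric
dynamics with rates $1+b/k+O(k^{-2})$, every $b>2$ and every supercritical
density, on a class of networks containing the complete graph and the tori of
all dimensions. The time scale is $RN^2$, where $R$ is the resistance diameter.
For arbitrary initial conditions, each limit point of the ranked occupation
frequencies consists at positive times of finitely many clusters, which carry
all the excess mass and follow the absorbed diffusion. For well-prepared initial
conditions the whole sequence converges. The worst-case mean condensation time
is of exact order $RN^2$. The generators do not converge, and the main step is
to show \textit{a priori} that no excess mass is lost to small clusters.
\end{abstract}

\section{Introduction}\label{intro}

This paper describes the formation of the condensate of a zero-range process
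when the number of sites and the number of particles are both large, carrying to
the thermodynamic limit a theorem proved for a fixed set of sites by
\cite{BJL17}. In this process $N$ particles move on a graph with $K$ vertices,
and a site holding $k$ particles emits one at a rate proportional to
$g(k)\approx1+b/k$. When $b>2$ there is a finite critical density $\rho_c$. If
$N/K\to\rho>\rho_c$, then in equilibrium the excess fraction
$\gamma=1-\rho_c/\rho$ of the particles sits on a single site
\citep{E00,JMP00,GSS03,AL09}. We follow the approach to this state through the
ranked occupation frequencies, which form a point of the Kingman simplex
\[
\Nic:=\Big\{z\in[0,1]^\infty:\ z_1\ge z_2\ge\cdots,\ \sum\nolimits_i z_i\le1\Big\},
\]
endowed with the product topology.

Heuristic and numerical arguments \citep{G03,GSS03,EH05} predict that a single
cluster is left after a time of order $K^2$ on the complete graph and $K^3$ on
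the cycle. Rigorous work on the dynamics includes \cite{BL12}, who find the
motion of the condensate for fixed $K$; \cite{AGL17}, who do so on the cycle in
the thermodynamic limit, for $b>20$ and a condensate that is already formed;
\cite{BJL17}, who show for fixed $K$ that on the time scale $N^2$ the
frequencies converge to a diffusion absorbed at the faces of the simplex;
\cite{ABCJ23}, who obtain a fluid limit on the time scale $N$; and \cite{BCL26},
who return to the diffusion limit. The last two papers also keep $K$ fixed. The
case of growing $K$ is posed as an open problem in the introduction of
\cite{BJL17}. Thermodynamic limits of cluster dynamics are known for the related
inclusion process \citep{CGG23,G25,KL26}.

We solve this problem for symmetric dynamics on the time scale on which
macroscopic clusters compete. That scale is $RN^2$, where $R$ is the largest
effective resistance between two sites. Whatever the initial conditions, the
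ranked frequencies are relatively compact on the time interval $(0,\infty)$. At
each positive time, every limit point has finitely many nonzero coordinates,
with sum $\gamma$, and these evolve as an absorbed diffusion whose rates are
those of the random walk traced on the cluster sites (Theorem \ref{main}). If
the process starts from finitely many clusters in a critical background, the
whole sequence converges (Theorem \ref{finite}). It follows that the mean time
needed to form the condensate, maximised over initial configurations, is of
exact order $RN^2$ (Theorem \ref{time}). On the torus of side $L$ this is $L^3$
for $d=1$, $L^4\log L$ for $d=2$ and $L^{2d}$ for $d\ge3$.

The new difficulty is that a point of $\Nic$ does not say where the missing mass
is. It may lie in the critical background, or in a great many clusters of size
$o(N)$, whose effect on the macroscopic ones is unbounded. So the generators do
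not converge. We adopt the strategy by which \cite{CDERS17}, building on
\cite{EK81}, handled a failure of generator convergence for the two-parameter
Poisson--Dirichlet diffusion: prove first that no mass is lost, and identify the
limit afterwards. Their test function is the homozygosity
$\varphi_2(z)=\sum_iz_i^2$ minus a function that is flatter at the origin. The
difference is small, but its drift detects the lost mass, and a double limit
shows that this mass vanishes. Lemma \ref{noloss} is the version of that
argument for the present model.

Two further ingredients are needed to make it work here. Since the background
fluctuates much faster than the clusters, the test function must be written in
coordinates that are harmonic off the clusters, as was done for fixed $K$ in
\cite{BJL17}. The set of clusters changes with time, and each change produces an
error. We bound the number of changes by means of an entropy inequality, which
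shows that from any initial configuration the relative entropy becomes
polylogarithmic in time $o(RN^2)$.

Our results do not describe times $o(RN^2)$. In particular, for a general
initial condition we do not identify the entrance law at time $0$, and the lower
bound on the condensation time concerns the worst initial configuration, not a
homogeneous one.

Section \ref{sec:diff} recalls the absorbed diffusion. Section \ref{sec:model}
defines the particle system and proves the entropy bound, and Section
\ref{sec:reg} derives from it three estimates on sample paths. Section
\ref{sec:conv} contains the \textit{a priori} lemma and the limit theorems.
Section \ref{sec:time} deals with the condensation time, and Section
\ref{sec:ex} with the complete graph and the torus.

\section{The absorbed diffusion}\label{sec:diff}

A network is a finite set $S$ with symmetric conductances $r(x,y)\ge0$,
$r(x,x)=0$, which make it connected. For $h:S\to\mathbb{R}$ let
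\[
\Delta h(x):=\sum_yr(x,y)(h(y)-h(x)),\qquad
\Gamma h(x):=\sum_yr(x,y)(h(y)-h(x))^2,
\]
and $\cE(h):=\frac12\sum_x\Gamma h(x)$. The effective resistance $R(x,y)$ is the
best constant in
\begin{equation}\label{res}
(h(x)-h(y))^2\le R(x,y)\,\cE(h).
\end{equation}
For $a\in A\subset S$, let $h_a^A:S\to[0,1]$ equal $1$ at $a$, vanish on
$A\setminus\{a\}$ and satisfy $\Delta h_a^A=0$ off $A$. The \emph{trace} of the
network on $A$ has conductances $c^A(a,a'):=\Delta h_a^A(a')$, $a\ne a'$. Taking
traces is transitive and preserves effective resistances (see, e.g.,
\citealp{LP16}, Chapter 2). Moreover
\begin{equation}\label{trace}
\begin{gathered}
c^A(a):=\sum_{a'\ne a}c^A(a,a')=-\Delta h_a^A(a)=\cE(h_a^A),\\
c^A(a,a')\le1/R(a,a')\le c^A(a).
\end{gathered}
\end{equation}

Let $b>1$ and $\gamma>0$, let $c$ be a network on $\{1,\ldots,n\}$, and let
$x\in[0,\gamma]^n$ have sum $\gamma$. The \emph{absorbed diffusion} $X$ with
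data $(x,c)$ starts from $x$ and is defined by recursion on the size of
$B:=\{i:x_i>0\}$. If $|B|=1$, it is constant. Otherwise the coordinates outside
$B$ stay at $0$, and those in $B$ diffuse with generator
\begin{equation}\label{gen-lim}
\mathcal{A}_B:=\frac12\sum_{i,j\in B,\ i\ne j}c^B(i,j)\Big[(\partial_i-\partial_j)^2
-b\Big(\frac1{x_i}-\frac1{x_j}\Big)(\partial_i-\partial_j)\Big]
\end{equation}
until the first time $\sigma$ at which one of them vanishes. The process then
continues with data $(X(\sigma),c)$. \citet[Section 2]{BJL17} show that
$\sigma<\infty$ almost surely and that $X$ is a strong Markov process with
continuous paths. They take $\gamma=1$, and the general case follows by Brownian
scaling.

Observe that
\[
\mathcal{A}_B\varphi_2(x)=\sum_{i,j\in B,\ i\ne j}c^B(i,j)
\Big[2+b\,\frac{(x_i-x_j)^2}{x_ix_j}\Big]\ge2\sum_{i\in B}c^B(i).
\]
By \eqref{trace}, every cluster contributes at least a fixed amount to the drift
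of the bounded function $\varphi_2$, however small that cluster is. We shall
transfer this inequality to the particle system.

\section{A zero-range process on a growing network}\label{sec:model}

Fix $b>2$ and a function $g$ with $g(0)=0$, $g(k)>0$ for $k\ge1$, and
\begin{equation}\label{rates}
g(k)=1+b/k+O(k^{-2}).
\end{equation}
Let $\nu$ be the probability on $\mathbb{N}_0$ with $\nu(k)g(k)=\nu(k-1)$ for
$k\ge1$. Then $\nu(k)\asymp(1+k)^{-b}$, and $\rho_c:=\sum_kk\nu(k)$ is finite.
Products of copies of $\nu$ are also denoted by $\nu$.

For each $N$ let $(S,r)$ be a network with $K\ge2$ sites and resistance diameter
$R:=\max_{x,y}R(x,y)$, all depending on $N$. Throughout the paper we assume
that, as $N\to\infty$,
\begin{equation}\label{hyp}
\gamma_N:=1-\frac{\rho_cK}{N}\to\gamma\in(0,1],\qquad
\max_y\sum_{x\ne y}\frac{R}{R(x,y)}\le N^{1+o(1)}.
\end{equation}
The second condition is checked for the main examples in Section \ref{sec:ex}.
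Let $\Omega_N:=\{\eta\in\mathbb{N}_0^S:\sum_x\eta_x=N\}$. The zero-range process
$\eta(\cdot)$, \emph{speeded up by $RN^2$}, is the Markov chain on $\Omega_N$
with generator
\begin{equation}\label{gen}
\cL F(\eta):=RN^2\sum_{x,y}r(x,y)g(\eta_x)\,[F(\eta-\delta_x+\delta_y)-F(\eta)].
\end{equation}
Let $Z_N(t)\in\Nic$ be the decreasing rearrangement of $\eta(t)/N$, completed by
zeros.

Replacing $r$ by $Rr$ leaves \eqref{hyp} and \eqref{gen} unchanged, so
\emph{from now on $R=1$}, and traces refer to this normalisation. The letter $C$
denotes constants that do not depend on $N$ or on the initial law, and $N$ is
taken large. By \eqref{hyp}, $K\le CN$ and $\sum_yr(x,y)\le N^{1+o(1)}$.

Write a law on $\Omega_N$ as $f\nu$, with expectation $\E_f$. For
$\xi\in\Omega_{N-1}$ let $f_\xi(x):=f(\xi+\delta_x)$, and define
\[
H(f):=\E_f[\log f],\quad
D(f):=\sum_\xi\nu(\xi)\,\cE\big(\sqrt{f_\xi}\big),\quad
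G(f):=\sum_\xi\nu(\xi)\osc f_\xi,
\]
where $\osc=\max-\min$. Note that $H(f)\ge0$ is the entropy relative to the
unconditioned product measure. The identity
\begin{equation}\label{balance}
\nu(\xi+\delta_x)\,g(\xi_x+1)=\nu(\xi)
\end{equation}
shows that $\nu$ is reversible. Together with
$(u-v)\log(u/v)\ge4(\sqrt u-\sqrt v)^2$, it gives, for the law $f_t\nu$ of
$\eta(t)$,
\begin{equation}\label{prod}
\frac{d}{dt}H(f_t)\le-4N^2D(f_t),\qquad t>0.
\end{equation}

Put $w(k):=1/\nu(k)$ and
\[
Q(\eta):=\sum_x(1+\eta_x)^2,\quad W(\eta):=\sum_xw(\eta_x),\quad
M(\eta):=\max_x(1+\eta_x).
\]
Adding or removing a particle changes each of these by at most a bounded factor.
It changes $Q$ by $O(M)$ and $W$ by $O(M^{b-1})$, and $M^b\le CW$. The first
lemma says that a law with small gradient has large homozygosity.

\begin{lemma}\label{stein}
$\E_f[N/Q]\le C\,(G(f)+1/N)$.
\end{lemma}

\begin{proof}
If $\sum_xq_x(\xi)=0$ for all $\xi$, then by \eqref{balance}
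\begin{equation}\label{ibp}
\E_f\Big[\sum_xg(\eta_x)q_x(\eta-\delta_x)\Big]
=\sum_\xi\nu(\xi)\sum_xq_x(\xi)f_\xi(x)\le G(f)\max_\xi\sum_x|q_x(\xi)|.
\end{equation}
Let $u(k):=w(k)\sum_{j>k}(j-\rho_c)\nu(j)$. Then $0\le u(k)\le C(1+k)^2$, and
$u$ solves the Stein equation
\[
g(k)u(k-1)-u(k)=k-\rho_c,\qquad k\ge0,
\]
the first term being $0$ for $k=0$. In particular $|u(k)-u(k-1)|\le Ck$ for
$k\ge1$. With $U(\xi):=\sum_xu(\xi_x)\le CQ(\xi)$, take
\[
q_x(\xi):=\frac1{Q(\xi)}\Big[u(\xi_x)-U(\xi)\frac{w(\xi_x)}{W(\xi)}\Big],
\]
so that $\sum_xq_x=0$ and $\sum_x|q_x|\le C$. Since $Q(\eta-\delta_x)\le Q(\eta)$,
the first term contributes at least $(U+\gamma_NN)/Q$ to
$\sum_xg(\eta_x)q_x(\eta-\delta_x)$, all functions being evaluated at $\eta$.
Since $g(k)w(k-1)=w(k)$, the second term subtracts at most
\[
\frac{U+CM}{Q}\Big(1+\frac{CM^{b-1}}{W}\Big)
\le\frac1Q\Big(U+CM+\frac{CQM^{b-1}}{W}\Big).
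\]
Let $\beta:=1/(b-1)<1$. H\"older's inequality gives $Q\le CN^{1-\beta}W^\beta$,
whence $M+QM^{b-1}/W\le CN^{1-\beta}M^\beta$. Therefore
\[
\sum_xg(\eta_x)q_x(\eta-\delta_x)\ge\frac NQ\big[\gamma_N-C(M/N)^\beta\big]
\ge\frac{\gamma_NN}{2Q}-\frac CN.
\]
For the last inequality, note that if $C(M/N)^\beta>\gamma_N/2$, then
$Q\ge M^2$ is at least a constant times $N^2$. Now apply \eqref{ibp}.
\end{proof}

\begin{proposition}\label{entropy}
For every law $f\nu$ on $\Omega_N$,
\begin{equation}\label{hwi}
H(f)\le C\log N\,\big(1+N\sqrt{D(f)}\big).
\end{equation}
Consequently, $H(f_t)\le C\log N+C(\log N)^2/t$ for every initial law and $t>0$.
\end{proposition}

\begin{proof}
Let $\Ent(F):=\nu(F\log F)-\nu(F)\log\nu(F)$. For $F:\mathbb{N}_0\to[0,\infty)$
vanishing beyond $N$,
\begin{equation}\label{onesite}
\Ent(F)\le C\log N\sum_k(1+k)\nu(k)\,|F(k+1)-F(k)|.
\end{equation}
Indeed, we may assume $\nu(F)=1$. Then $F\le CN^b$, so
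$F\log F\le C\log N\,(F-1)_+$, and
\[
\nu((F-1)_+)\le\nu(|F-F(0)|)\le\sum_k|F(k+1)-F(k)|\sum_{j>k}\nu(j).
\]

We now use one site $o$ as a reservoir for the others. Identify
$\eta\in\Omega_N$ with its restriction to $S\setminus\{o\}$, and define $F_o$ on
$\mathbb{N}_0^{S\setminus\{o\}}$ by $F_o:=f/W$ on such restrictions and $F_o:=0$
elsewhere. Since $\nu(F_o)=\E_f[w(\eta_o)/W]\le1$,
\[
\sum_o\Ent(F_o)\ge\sum_o\nu(F_o\log F_o)=\E_f[\log(f/W)]\ge H(f)-C\log N.
\]
By \eqref{onesite} and the subadditivity of entropy under a product measure
(\citealp{L01}, Proposition 5.6),
\[
\sum_o\Ent(F_o)\le C\log N\sum_o\sum_{x\ne o}\ \sum_{\eta'\in\mathbb{N}_0^{S\setminus\{o\}}}
\nu(\eta')(1+\eta'_x)\,|F_o(\eta'+\delta_x)-F_o(\eta')|.
\]
Consider the triple sum. The terms in which $\eta'$ has more than $N$ particles
vanish. Those in which it has exactly $N$ contribute at most $CN\,\E_f[K/W]$. In
the remaining terms $\eta'$ is the restriction of some $\xi\in\Omega_{N-1}$.
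Then $\nu(\eta')=\nu(\xi)w(\xi_o)$ and
\[
|F_o(\eta'+\delta_x)-F_o(\eta')|
=\Big|\frac{f_\xi(x)}{W(\xi+\delta_x)}-\frac{f_\xi(o)}{W(\xi+\delta_o)}\Big|
\le\frac C{W(\xi)}\Big[\osc f_\xi+\frac{f_\xi(o)}{M(\xi)}\Big].
\]
By \eqref{balance}, these terms contribute at most $CN(G(f)+\E_f[1/M])$. Both
$K/W$ and $1/M$ are at most $CN/Q$, so Lemma \ref{stein} yields
$H(f)\le C\log N\,(1+NG(f))$.

Fix a site $o$ and let $d_\xi:=\cE(\sqrt{f_\xi})^{1/2}$. By \eqref{res},
$\osc f_\xi\le2d_\xi(\sqrt{f_\xi(o)}+d_\xi)$. Also
$\sum_\xi\nu(\xi)f_\xi(o)=\E_f[g(\eta_o)]\le C$. Hence
$G(f)\le C(\sqrt{D(f)}+D(f))$, which proves \eqref{hwi} when $D(f)\le1$. When
$D(f)>1$, use $H(f)\le\max_{\Omega_N}\log(1/\nu)\le CN$.

Finally, with $C$ as in \eqref{hwi}, \eqref{prod} shows that $1/H(f_t)$ increases
at rate at least $(C\log N)^{-2}$ as long as $H(f_t)\ge2C\log N$.
\end{proof}

\section{Regularity of the sample paths}\label{sec:reg}

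Fix $p$ with $3<p<\min(4,b+1)$, then $\delta>0$ with $p(1-2\delta)>3$, and then
an integer $J>20/\delta$. Set
\[
\lambda:=(\log N)^5,\qquad k_j:=\lceil N^{1-\delta-j\delta/J}\rceil,\quad0\le j\le J,
\]
and $\chi(k):=\min\{(1+k)/k_J,1\}^p$. Let $\cG$ be the set of
$\eta\in\mathbb{N}_0^S$ such that $\sum_x\chi(\eta_x)\le\lambda$ and
\begin{equation}\label{good}
\Big|\sum_xh_a^A(x)(\eta_x\wedge k-\rho_c)\Big|\le\lambda^2k
\end{equation}
for all $a\in A\subset S$ with $|A|\le3\lambda$ and all integers $k\in[k_J,N]$.
On $\cG$ at most $\lambda$ sites hold $k_J$ particles or more. With
$\langle h,\eta\rangle:=\sum_xh(x)\eta_x$, define the harmonic coordinates
\[
Y_a^A:=N^{-1}\langle h_a^A,\eta-\rho_c\rangle.
\]
For $\eta\in\cG\cap\Omega_N$ and $A$, $k$ as above, \eqref{good} implies
\begin{align}
|NY_a^A-\eta_a|&\le2\lambda^2k+\sum_{x\notin A}(\eta_x-k)_+,\label{approx}\\
\Big|\sum_x(\eta_x-k)_+-\gamma_NN\Big|&\le\lambda^2k.\label{total}
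\end{align}
The second bound comes from the case $|A|=1$, in which $h_a^A\equiv1$.

The quantity that will dominate all our error terms is
\[
I(\eta):=\sum_{x\ne y:\ \eta_x,\eta_y\ge k_J}\frac{N^2}{R(x,y)\,(\eta_x\wedge\eta_y)^2}.
\]
Call a time interval $[s,t]$ a \emph{$j$-move} if, for some site $x$, we have
$k_j\le\eta_x\le3k_j$ throughout $[s,t]$ and $|\eta_x(t)-\eta_x(s)|=k_j$. Let
$m(t)$ be the largest number of $0$-moves with disjoint interiors in $[0,t]$,
and
\[
\tau_N:=\inf\Big\{t\ge0:\ \eta(t)\notin\cG,\ \text{or }
\int_0^tI(\eta(s))\,ds\ge\lambda^3,\ \text{or }m(t)\ge N^{\delta/2}\Big\}.
\]
A sequence of processes is \emph{regular} if $\tau_N\to\infty$ in probability.
Regularity is preserved when the time origin is moved to a tight sequence of
stopping times, and when one conditions on time-zero events whose probabilities
stay away from $0$.

\begin{proposition}\label{regular}
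If $H(f_0)\le(\log N)^4$, the sequence is regular. In particular, by Proposition
\ref{entropy}, the sequence $\eta(1/\log N+\cdot)$ is regular for arbitrary
initial laws.
\end{proposition}

\begin{proof}
Fix $T>0$. We treat in turn the three conditions in the definition of $\tau_N$.
\smallskip

\noindent\textit{Step \emph{1}: the set $\cG$ and a modulus of continuity.}
Since $1<p-2<\min(2,b-1)$, the law $\nu$ has a finite moment of order $p-2$.
Also $Kk^{2-p}\le C$ for $k_J\le k\le N$. Hence, for such $k$,
\[
K\nu(\chi)\le C,\qquad K\nu((\eta_x\wedge k)^2)\le Ck^2,\qquad
K\nu((\eta_x-k)_+)\le Ck.
\]
The first bound and the exponential Markov inequality give
$\nu(\sum_x\chi(\eta_x)>\lambda)\le Ce^{-\lambda}$. By the other two and
Bernstein's inequality, each instance of \eqref{good} fails with
$\nu$-probability at most $2e^{-\lambda^2/C}$. There are at most
$e^{C\lambda\log N}$ instances, so $\nu(\cG^c)\le Ce^{-\lambda}$.

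Let $\P_\nu$ be the law of the stationary process on $\mathbb{N}_0^S$ with
generator \eqref{gen} and initial law $\nu$. We bound its increments by the
method of \cite{D87}. Let $h:S\to[0,1]$, $F:=\langle h,\cdot\rangle$,
$|\theta|\le1$ and $\cL_\theta:=e^{-\theta F}\cL e^{\theta F}$. By reversibility,
the quadratic form of $\cL_\theta$ in $L^2(\nu)$ is bounded above, on the unit
sphere, by
\[
\sup_\eta\sum_{\eta'\ne\eta}\cL(\eta,\eta')\big[\cosh(\theta F(\eta')-\theta F(\eta))-1\big]
\le C\theta^2N^2\cE(h).
\]
Therefore
\[
\E_\nu\big[e^{\theta\langle h,\eta(t)-\eta(s)\rangle}\big]
=\nu\big(e^{(t-s)\cL_\theta}1\big)\le e^{C\theta^2N^2\cE(h)(t-s)}.
\]
Choosing $1/|\theta|=1+N\sqrt{\cE(h)(t-s)}$, we see that
$|\langle h,\eta(t)-\eta(s)\rangle|\le\lambda^2/|\theta|$ outside an event of
$\P_\nu$-probability $Ce^{-\lambda^2}$.

Let $\mathsf{B}$ be the event that, for some $s\le t$ in the grid
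$N^{-9}\mathbb{Z}\cap[0,T+1]$, either $\eta(t)\notin\cG$ or this increment bound
fails for some $h_a^A$ with $|A|\le3\lambda$. Then
$\P_\nu(\mathsf{B})\le e^{-\lambda/2}$. The law of our process has entropy
$H(f_0)$ relative to $\P_\nu$, so the entropy inequality (\citealp{KL99},
Appendix 1, Proposition 8.2) gives
\[
\P(\mathsf{B})\le\frac{H(f_0)+\log2}{\lambda/2}\to0.
\]
The total jump rate is at most $N^{4+o(1)}$. So, with probability tending to
one, no two jumps in $[0,T+1]$ are within $2N^{-9}$ of each other, and we can
pass from the grid to all times. As $\cE(h_a^A)\le N^{1+o(1)}$, we conclude that,
with probability tending to one, $\eta(t)\in\cG$ for all $t\le T$ and
\begin{equation}\label{holder}
|\langle h_a^A,\eta(t)-\eta(s)\rangle|\le\lambda^2\Big(4+N\sqrt{c^A(a)(t-s)}\Big)
\end{equation}
for all $0\le s\le t\le T$ and $a\in A$ with $|A|\le3\lambda$.
\smallskip

\noindent\textit{Step \emph{2}: the integral of $I$.}
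We claim that, for every law $f\nu$ on $\Omega_N$,
\begin{equation}\label{hardy}
\E_f[I\,\one_\cG]\le C\lambda^2(1+N^2D(f)).
\end{equation}
Let $\omega(j):=\nu(j)\chi(j)(1+j)^{-2}$. Because $p<b+1$, we have
$\sum_{i\ge j}\omega(i)\le C(1+j)\omega(j)$. For $\phi\ge0$ and any integer
$n\ge0$, summation by parts then gives
\[
\sum_{j\le n}\omega(j)\phi(j)^2\le C\omega(0)\phi(0)^2
+C\sum_{j<n}(1+j)\omega(j)\,|\phi(j+1)^2-\phi(j)^2|.
\]
By the Cauchy--Schwarz inequality and $\omega(j)\le C\omega(j+1)$, we obtain the
Hardy inequality
\begin{equation}\label{hardy1}
\sum_{j\le n}\omega(j)\phi(j)^2\le Ck_J^{-p}\phi(0)^2
+C\sum_{j<n}\nu(j)\chi(j)(\phi(j+1)-\phi(j))^2.
\end{equation}

Fix an ordered pair $x\ne y$ and a configuration $\eta'$ on $S\setminus\{x,y\}$
such that $\sum_v\chi(\eta'_v)\le\lambda$ and $l:=N-\sum_v\eta'_v\ge2k_J$. Apply
\eqref{hardy1} with $n=\lfloor l/2\rfloor$, taking for $\phi(j)$ the value of
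$\sqrt f$ at the extension of $\eta'$ with $j$ particles at $x$ and $l-j$ at $y$.
Multiply by $N^2\nu(\eta')\nu(l)/R(x,y)$ and sum over $x,y,\eta'$. Since
$\nu(l-j)\asymp\nu(l)$ for $j\le n$, the left-hand side is at least
$\E_f[I\one_\cG]/C$.

In the first term on the right, each configuration occurs for at most
$\lambda+2$ sites $y$. By \eqref{hyp}, this term is at most
$C\lambda N^{3+o(1)}k_J^{-p}$, which tends to $0$. In the second term, let
$\xi\in\Omega_{N-1}$ extend $\eta'$ by $\xi_x=j$ and $\xi_y=l-j-1$. Then
$\chi(\xi_y)=1$, $\sum_v\chi(\xi_v)\le\lambda+2$, and
$(\phi(j+1)-\phi(j))^2\le R(x,y)\cE(\sqrt{f_\xi})$. As
$\sum_{x,y}\chi(\xi_x)\chi(\xi_y)\le(\lambda+2)^2$, this term is at most
$C\lambda^2N^2D(f)$. This proves \eqref{hardy}.

By \eqref{hardy} and \eqref{prod},
\[
\E\int_0^T(I\one_\cG)(\eta(t))\,dt\le C\lambda^2(T+H(f_0))=o(\lambda^3).
\]
In view of Step 1, $\int_0^TI\,dt<\lambda^3$ with probability tending to one.
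\smallskip

\noindent\textit{Step \emph{3}: the number of moves.}
We work on the event where the conclusions of Steps 1 and 2 hold, including the
separation of jumps. It suffices to show that the integral of $I$ over any
$0$-move in $[0,T]$ is at least $(C\lambda^5N^{10/J})^{-1}$, for then
$m(T)\le C\lambda^8N^{10/J}<N^{\delta/2}$.

Fix a $0$-move, and let $\ell_j\in(0,\infty]$ be the infimum of the lengths of
the $j$-moves that it contains. We have $\ell_0\le T$ and $\ell_J\ge N^{-9}$. So
there is a first $j<J$ with $\ell_{j+1}\ge N^{-10/J}\ell_j$, and for this index
$\ell_j<\infty$. Take one of these $j$-moves, $[s,t]$, of length at most
$2\ell_j$ and made by the site $x$, and set
\[
A:=\{x\}\cup\{y:\ \eta_y(s)\vee\eta_y(t)>2k_{j+1}\},\qquad|A|\le3\lambda.
\]
By \eqref{approx} at times $s$ and $t$,
\[
|\langle h_x^A,\eta(t)-\eta(s)\rangle|\ge k_j-8\lambda^2k_{j+1}\ge k_j/2.
\]
Hence \eqref{holder} gives $c^A(x)\ge k_j^2/(C\lambda^4N^2\ell_j)$. By
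\eqref{trace}, some $y\in A\setminus\{x\}$ satisfies
\[
\frac1{R(x,y)}\ge\frac{k_j^2}{C\lambda^5N^2\ell_j}.
\]
At one end of $[s,t]$ we have $\eta_y>2k_{j+1}$, and passing between that level
and $k_{j+1}$ requires a $(j+1)$-move. So $\eta_y\ge k_{j+1}$ on a subinterval
of length at least $\min(\ell_j,\ell_{j+1})\ge N^{-10/J}\ell_j$. On that
subinterval $I\ge N^2/(9k_j^2R(x,y))\ge(C\lambda^5\ell_j)^{-1}$, as required.
\end{proof}

\section{Convergence to the absorbed diffusion}\label{sec:conv}

Applied to $\eta_a/N$, the generator produces the terms $Nr(x,a)g(\eta_x)$,
which fluctuate rapidly with the background. Harmonic coordinates remove them:
\begin{equation}\label{drift}
\cL Y_a^A=\sum_{a'\in A\setminus\{a\}}c^A(a,a')\,N\,[g(\eta_{a'})-g(\eta_a)].
\end{equation}
The background still enters the quadratic variation of
$N^{-1}\langle h,\eta\rangle$, which grows at rate $\sum_xg(\eta_x)\Gamma h(x)$.
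For this we use the identity, valid when $\Delta h=0$ off $A$,
\begin{equation}\label{qv}
N^{-2}\cL\langle h^2,\eta\rangle=\sum_xg(\eta_x)\Gamma h(x)
+2\sum_{a\in A}g(\eta_a)h(a)\Delta h(a).
\end{equation}

We keep track of the clusters as follows. Let $t_0:=0$ and
$A_i:=\{x:\eta_x(t_i)>2k_0\}$. Let $t_{i+1}$ be the first time after $t_i$ at
which a site of $A_i$ holds $k_0$ particles or a site outside $A_i$ holds $3k_0$.
Put $A(t):=A_i$ for $t_i\le t<t_{i+1}$. Each $[t_i,t_{i+1}]$ contains a $0$-move,
so at most $N^{\delta/2}$ updates occur before $\tau_N$.

Let $e_N$ stand for deterministic quantities bounded by $N^{-\delta+o(1)}$. For
$t<\tau_N$ and $A=A(t)$, \eqref{approx} and \eqref{total} with $k=3k_0$ give
$1\le|A|\le\lambda$ and
\begin{equation}\label{close}
\max_{a\in A}\Big|Y_a^A-\frac{\eta_a}N\Big|
+\Big|\sum_{a\in A}\frac{\eta_a}N-\gamma_N\Big|
+\max_{x\notin A}\frac{\eta_x}N\le e_N.
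\end{equation}
This bound survives one further jump. So, if $t_i<\tau_N$, it holds with $A=A_i$
on the closed interval $[t_i,t_{i+1}\wedge\tau_N]$.

\begin{lemma}\label{submart}
Let $\psi\in C^4(\mathbb{R})$ be convex, with $\psi(0)=\psi'(0)=0$, and let
$\Phi(z):=\sum_i\psi(z_i)$. There is a martingale $\cM_N$, null at $0$, such
that for all $t\ge0$
\begin{align*}
\Phi(Z_N(t\wedge\tau_N))&\ge\Phi(Z_N(0))+\cM_N(t)-o(1)\\
&\quad+\int_0^{t\wedge\tau_N}\sum_{a\in A(s)}c^{A(s)}(a)\,\psi''(\eta_a(s)/N)\,ds,
\end{align*}
where $o(1)$ is deterministic and does not depend on $t$. The same holds,
without the integral, for $\Phi(z):=z_1+\cdots+z_n$ with $n$ fixed.
\end{lemma}

\begin{proof}
Consider $A$ and $\eta$ satisfying \eqref{close}, with $|A|\le\lambda$ and
$\eta_a\ge k_0$ on $A$, and drop the superscript $A$. By \eqref{trace},
\eqref{rates} and \eqref{drift},
\begin{equation}\label{byI}
\sum_{a\in A}\big(c(a)+|\cL Y_a|\big)\le CI.
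\end{equation}
If $Y_a\ge Y_{a'}$, then $\eta_a-\eta_{a'}\ge-Ne_N$, and \eqref{rates} gives
\begin{equation}\label{sign}
N[g(\eta_{a'})-g(\eta_a)]\ge-\frac{e_NN^2}{(\eta_a\wedge\eta_{a'})^2}.
\end{equation}

For the first assertion, define
\[
F_A:=\sum_{a\in A}\Big[\psi(Y_a)-\psi''(Y_a)\frac{\langle h_a^2,\eta\rangle}{2N^2}\Big].
\]
Since $|Y_a|\le1$, Taylor's formula gives
\[
\cL\psi(Y_a)=\psi'(Y_a)\cL Y_a+\frac12\psi''(Y_a)\sum_xg(\eta_x)\Gamma h_a(x)+O(c(a)/N)
\]
and $|\cL\psi''(Y_a)|\le C(|\cL Y_a|+c(a))$. The factor
$\langle h_a^2,\eta\rangle/N^2$ is at most $1/N$. Its covariation with
$\psi''(Y_a)$ has rate $O(c(a)/N)$, and by \eqref{qv} its drift is
$\sum_xg(\eta_x)\Gamma h_a(x)-2c(a)g(\eta_a)$. The sums over $x$ cancel, and by
\eqref{byI}
\[
\cL F_A=\sum_a\psi'(Y_a)\cL Y_a+\sum_ac(a)g(\eta_a)\psi''(Y_a)+O(I/N).
\]
The first sum equals
\[
\frac12\sum_{a\ne a'}c(a,a')\,[\psi'(Y_a)-\psi'(Y_{a'})]\,N[g(\eta_{a'})-g(\eta_a)],
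\]
which is at least $-e_NI$ by \eqref{sign}, \eqref{trace} and the convexity of
$\psi$. Using \eqref{close} and \eqref{byI} in the second sum, we get
\[
\cL F_A\ge\sum_ac(a)\psi''(\eta_a/N)-e_NI.
\]
Moreover $|F_A-\Phi(Z_N)|\le e_N$, by \eqref{close} and $\psi(u)\le Cu^2$ on
$[0,1]$.

For the second assertion, let $F_A$ be the maximum of $\sum_{a\in B}Y_a$ over
$B\subset A$ with $|B|=n\wedge|A|$. Again $|F_A-\Phi(Z_N)|\le e_N$. If $B$
attains the maximum, then by \eqref{sign}
\[
\cL F_A\ge\sum_{a\in B}\cL Y_a
=\sum_{a\in B,\ a'\in A\setminus B}c(a,a')N[g(\eta_{a'})-g(\eta_a)]\ge-e_NI.
\]

In both cases, apply Dynkin's formula to $F_{A_i}$ between
$t_i\wedge t\wedge\tau_N$ and $t_{i+1}\wedge t\wedge\tau_N$, and sum over $i$. By
the definition of $\tau_N$, the total error is at most
$e_N(\lambda^3+N^{\delta/2}+1)$, which tends to $0$.
\end{proof}

We can now show that no excess mass is lost.

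\begin{lemma}\label{noloss}
For a regular sequence and all $T,\eps>0$,
\begin{align}
\limsup_N\E\int_0^{T\wedge\tau_N}\sum_{a\in A(t)}c^{A(t)}(a)\,dt&\le\frac{\gamma^2}2,\label{nl1}\\
\limsup_N\E\int_0^{T\wedge\tau_N}\sum_{a\in A(t)}c^{A(t)}(a)\,e^{-\eta_a(t)/(N\eps)}\,dt&\le\gamma\eps.\label{nl2}
\end{align}
In particular,
\[
\lim_{\eps\to0}\ \limsup_N\
\E\int_0^T\Big|\gamma-\sum_iZ_{N,i}(t)\one\{Z_{N,i}(t)>\eps\}\Big|\,dt=0.
\]
\end{lemma}

\begin{proof}
Take expectations in Lemma \ref{submart}. For $\psi(u)=u^2$, \eqref{close} gives
$0\le\Phi\le\gamma^2+o(1)$ up to time $\tau_N$ on $\{\tau_N>0\}$, and
\eqref{nl1} follows. For \eqref{nl2} take
\[
\psi(u)=\eps^2(e^{-u/\eps}-1+u/\eps).
\]
This is $u^2/2$ minus a function of order $u^3$ at the origin, and it plays the
part of $u^2-u^m$ in \citet[Lemmas 5.2 and 5.3]{CDERS17}. Here
$\psi''(u)=e^{-u/\eps}$ and $0\le\psi(u)\le\eps u$ for $u\ge0$, so
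$0\le\Phi\le\gamma\eps+o(1)$ in the same range of times.

Let $\eps<\gamma$ and $t<\tau_N$. If $|A(t)|=1$, the only cluster has mass
$\gamma+o(1)>\eps$. If $|A(t)|\ge2$, then $c^{A(t)}(a)\ge1$ by \eqref{trace}, so
the clusters of mass at most $\eps$ have total mass at most $3\eps$ times the
integrand in \eqref{nl2}. By \eqref{close}, the $\limsup$ in the last assertion
is therefore at most $3\gamma\eps^2$.
\end{proof}

The next lemma excludes the appearance of additional clusters.

\begin{lemma}\label{nobirth}
Consider a regular sequence and put $d_N(t):=\gamma-\sum_{i\le n}Z_{N,i}(t)$. If
$d_N(0)\to0$ in probability, then $\sup_{t\le T}|d_N(t)|\to0$ in probability for
every $T$.
\end{lemma}

\begin{proof}
Condition on $\tau_N>0$. By \eqref{close} and Lemma \ref{submart}, there are
constants $\alpha_N\to0$ such that
\[
0\le d_N(t\wedge\tau_N)+\alpha_N\le d_N(0)+2\alpha_N-\cM_N(t).
\]
The right-hand side is a nonnegative martingale whose mean tends to $0$. Apply
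Doob's maximal inequality.
\end{proof}

Our first limit theorem concerns initial states with finitely many clusters.

\begin{theorem}\label{finite}
Consider a regular sequence, for instance one with $H(f_0)\le(\log N)^4$. Let
$a_1,\ldots,a_n$ be distinct, possibly random, sites chosen at time $0$. Let
$c_N$ be the trace of the network on these sites and
$X_N(t):=(\eta_{a_i}(t)/N)_{i\le n}$. Suppose that
$(X_N(0),c_N)\Rightarrow(x,c)$, with $\sum_ix_i=\gamma$ almost surely. Then
\[
X_N\Rightarrow X\quad\text{in }D_{\mathbb{R}^n}[0,\infty),
\]
where, given $(x,c)$, $X$ is the absorbed diffusion with data $(x,c)$. Moreover
$\max_{y\notin\{a_1,\ldots,a_n\}}\eta_y(t)/N\to0$ in probability, uniformly on
compact time intervals.
\end{theorem}

\begin{proof}
The limit network $c$ is connected, because by \eqref{res} every cut has
$c_N$-conductance at least $1$. The last assertion follows from the first and
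\eqref{total}, since $\sum_iX_i\equiv\gamma$.

It is enough to treat deterministic initial configurations and sites. Indeed,
choose $T_N\to\infty$ with $\P(\tau_N\le T_N)\to0$. Then
$(X_N(0),c_N,\P_{\eta(0)}(\tau_N\le T_N))\Rightarrow(x,c,0)$, and Skorokhod's
representation makes this convergence almost sure.

We argue by induction on the size of $B=\{i:x_i>0\}$, which we identify with the
corresponding set of sites. By Lemma \ref{nobirth} and \eqref{total}, the sum of
$(\eta_y-k_0)_+$ over all sites other than the $|B|$ most occupied ones is
$o(N)$. Here and below, error terms are small in probability, uniformly on
compact time intervals. If $|B|=1$, the theorem follows because particles move
one at a time.

Let $|B|\ge2$ and $0<\eps<\min_{i\in B}x_i$. Let $\sigma_{N,\eps}$ be the first
time at which $\eta_a\le\eps N$ for some $a\in B$. Up to that time the sites of
$B$ must be the $|B|$ most occupied ones. Hence the other coordinates of $X_N$
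are $o(1)$, and \eqref{approx} gives $Y_a^B=\eta_a/N+o(1)$. By \eqref{drift},
the drift of $Y_a^B$ is
\[
b\sum_{a'\in B\setminus\{a\}}c_N^B(a,a')\Big(\frac N{\eta_{a'}}-\frac N{\eta_a}\Big)+O(1/N),
\]
and $c_N^B\to c^B$. Next let $h=h_a^B$ or $h=h_a^B+h_{a'}^B$ with $a\ne a'$. The
process $N^{-2}\langle h^2,\eta\rangle$ is bounded by $1/N$, and its martingale
part has quadratic variation rate $O(N^{-2})$. Integrating \eqref{qv}, and using
$\sum_{a\in B}h(a)\Delta h(a)=-\cE(h)$, we find
\[
\int_0^t\sum_yg(\eta_y(s))\Gamma h(y)\,ds=2\cE(h)\,t+o(1),\qquad t\le\sigma_{N,\eps}.
\]
By polarisation, the predictable covariations of $(Y_a^B)_{a\in B}$ converge to
those prescribed by \eqref{gen-lim}. The jumps are at most $1/N$.

The coefficients of \eqref{gen-lim} are smooth and bounded on
$\{\min_{i\in B}x_i\ge\eps/2\}$. The diffusion is nondegenerate on its face, so
it crosses the level $\eps$ as soon as it reaches it. The usual diffusion
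approximation argument (\citealp{EK86}, Section 7.4), applied up to
$\sigma_{N,\eps/2}$, shows that
$(X_N(\cdot\wedge\sigma_{N,\eps}),\sigma_{N,\eps})$ converges in distribution to
the corresponding pair for $X$.

Since $X$ is continuous and $\sigma<\infty$, we may let $\eps=\eps_N\to0$ so
slowly that, with $\sigma_N:=\sigma_{N,\eps_N}$,
\[
(X_N(\cdot\wedge\sigma_N),\sigma_N)\Rightarrow(X(\cdot\wedge\sigma),\sigma).
\]
The sequence $\eta(\sigma_N+\cdot)$ is regular, and $X(\sigma)$ has fewer than
$|B|$ positive coordinates. Repeat the reduction to deterministic data, this
time including the stopped path and $\sigma_N$ in the Skorokhod representation.
The strong Markov property and the induction hypothesis complete the proof.
\end{proof}

\begin{remark}\label{prepared}
Given sites $a_1,\ldots,a_n$ and $x\in[0,\gamma]^n$ with sum $\gamma$, fill the
other sites independently according to $\nu$, conditionally on using at most $N$
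particles. Share the remaining particles among the $a_i$ in the proportions
$x_i/\gamma$, up to rounding. By the law of large numbers the conditioning event
has probability tending to one, and $X_N(0)\to x$. Moreover $f_0\le CN^{bn}$.
Thus Theorem \ref{finite} applies to this critical background whenever $c_N$
converges.
\end{remark}

With Lemma \ref{noloss} we can remove every assumption on the initial state.

\begin{theorem}\label{main}
Assume \eqref{rates} with $b>2$ and \eqref{hyp}, and let the initial laws be
arbitrary. Every subsequence of $\{Z_N\}$ has a further subsequence converging
in distribution, in $D_{\Nic}[s,\infty)$ for every $s>0$, to a continuous
process $(Z(t))_{t>0}$. Each such limit has the following properties.
\begin{itemize}
\item[\rm(i)] For every $s>0$, $Z(s+\cdot)$ is distributed as the decreasing
rearrangement of an absorbed diffusion with random data and finitely many
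coordinates.
\item[\rm(ii)] Almost surely, $\sum_iZ_i(t)=\gamma$ for all $t>0$, and the number
$n(t)$ of nonzero coordinates is finite and nonincreasing on $(0,\infty)$.
\item[\rm(iii)] $\E[n(t)]\le1+2\gamma/\sqrt t$, and $\zeta:=\inf\{t>0:n(t)=1\}$
satisfies $\E[\zeta]\le\gamma^2/4$.
\end{itemize}
\end{theorem}

\begin{proof}
The assertions are unaffected by a time shift tending to $0$. By Proposition
\ref{regular} we may therefore assume that the sequence is regular.
\smallskip

\noindent\textit{Proof of relative compactness, \emph{(i)} and \emph{(ii)}.}
Fix $s>0$. By \eqref{nl1} there are deterministic times $s_N\le s$ with
\[
\E\Big[\one\{\tau_N>s_N\}\sum_{a\in A(s_N)}c^{A(s_N)}(a)\Big]\le1/s.
\]
Since $|A|\le1+\sum_ac^A(a)$, the number of sites of $A(s_N)$, their masses and
their trace conductances are tight. Pass to a subsequence along which they
converge jointly in distribution and $s_N\to s'\le s$. By \eqref{close}, the
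limiting masses sum to $\gamma$.

Apply Theorem \ref{finite} to $\eta(s_N+\cdot)$, conditionally on each value of
$|A(s_N)|$ that has positive limiting probability. It shows that
$Z_N(s_N+\cdot)$ converges to the rearrangement of an absorbed diffusion $X$
with random data. Hence $Z_N(s+\cdot)$ converges to the rearrangement of
$X(s-s'+\cdot)$, which is of the same kind by the Markov property. A diagonal
argument as $s\downarrow0$ gives the convergence and (i), and (ii) follows from
(i).
\smallskip

\noindent\textit{Proof of \emph{(iii)}.}
For $\alpha>0$, the number of coordinates exceeding $\alpha$ is lower
semicontinuous on $\Nic$. For $Z_N(t)$ it is at most $|A(t)|$ when $t<\tau_N$
and $N$ is large. By Fatou's lemma, and then monotone convergence as
$\alpha\downarrow0$, every nondecreasing $\phi\ge0$ satisfies, along our
subsequence,
\[
\E\int_0^T\phi(n(t))\,dt\le\liminf_N\E\int_0^{T\wedge\tau_N}\phi(|A(t)|)\,dt.
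\]
Take first $\phi(n)=2\cdot\one\{n\ge2\}$. Then \eqref{nl1} gives
$2\E[\zeta]\le\gamma^2/2$. Take next $\phi(n)=(n-1-\gamma/\eps)_+$. By
$e^{-u}\ge1-u$ and \eqref{close}, the integrand in \eqref{nl2} is at least
$\phi(|A(t)|)$ for large $N$. Since $n(\cdot)$ is nonincreasing,
\[
T\big(\E[n(T)]-1-\gamma/\eps\big)\le\gamma\eps,
\]
and it remains to choose $\eps=\sqrt T$.
\end{proof}

\section{The condensation time}\label{sec:time}

For $0<\eps<\gamma/2$ let
\[
\zeta_N:=\inf\{t\ge0:\ \max\nolimits_x\eta_x(t)\ge(\gamma-\eps)N\}.
\]
Recall that one unit of time for \eqref{gen} corresponds to $RN^2$ units for the
process with rates $r(x,y)g(\eta_x)$ on the original network.

\begin{theorem}\label{time}
Under the assumptions of Theorem \ref{main},
\[
0<\liminf_N\max_{\eta\in\Omega_N}\E_\eta[\zeta_N]
\le\limsup_N\max_{\eta\in\Omega_N}\E_\eta[\zeta_N]\le\frac{\gamma^2}4.
\]
\end{theorem}

\begin{proof}
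Take arbitrary initial configurations and a subsequence along which $Z_N$
converges as in Theorem \ref{main}. For $t>0$,
\begin{equation}\label{tail}
\limsup_N\P(\zeta_N>t)\le\P(Z_1(t)\le\gamma-\eps)\le\P(\zeta\ge t).
\end{equation}
For $t=1$ the right-hand side is at most $1/4$. Hence
$\max_\eta\P_\eta(\zeta_N>1)\le1/2$ for large $N$, and by the Markov property
$\max_\eta\P_\eta(\zeta_N>j)\le2^{-j}$ for all integers $j\ge0$. We may
therefore integrate \eqref{tail} over $t$, and the upper bound follows from
Theorem \ref{main}(iii).

For the lower bound, choose two sites that realise the resistance diameter, and
start from the law of Remark \ref{prepared} with $x=(\gamma/2,\gamma/2)$. Then
$c_N(1,2)=1$. By Theorem \ref{finite} and Fatou's lemma, $\liminf_N\E[\zeta_N]$
is at least the mean exit time of $X_1$ from $(\eps,\gamma-\eps)$, which is
positive.
\end{proof}

\section{The complete graph and the torus}\label{sec:ex}

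Let $N/K\to\rho>\rho_c$ and give every edge unit conductance, so that $R$ is
again the resistance diameter before normalisation. We check the second
condition in \eqref{hyp} and compute the limits in Theorem \ref{finite}.

On the complete graph all resistances are equal, and the sum in \eqref{hyp} is
$K-1$. The normalised trace on $B$ is $c^B(i,j)=2/|B|$. The surviving clusters
therefore satisfy
\begin{equation}\label{mf}
dX_i=2b\Big(\frac1{|B|}\sum_{j\in B}\frac1{X_j}-\frac1{X_i}\Big)dt
+2\Big(d\beta_i-\frac1{|B|}\sum_{j\in B}d\beta_j\Big),\qquad i\in B,
\end{equation}
with independent standard Brownian motions $\beta_j$.

On $(\mathbb{Z}/L\mathbb{Z})^d$ with $d\ge2$ we have $R(x,y)\ge1/(2d)$, while
$R\asymp\log L$ for $d=2$ and $R\asymp1$ for $d\ge3$. So the sum in \eqref{hyp}
is $O(K\log K)$, and Theorem \ref{time} gives the orders $L^4\log L$ and
$L^{2d}$. Sites at mutual distances of order $L$ have mutual resistances
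$(1+o(1))R$. Clusters placed at such sites again converge to \eqref{mf}.

On the cycle, $R\sim L/4$ and $R(x,y)$ is at least half the distance from $x$ to
$y$. The sum in \eqref{hyp} is $O(L\log L)$, and the worst-case condensation
time has order $L^3$. Here the geometry survives in the limit. Each cluster
exchanges mass only with the adjacent surviving clusters, and an arc of length
$\ell L$ between two of them contributes the conductance $1/(4\ell)$ to
\eqref{gen-lim}.

\end{document}
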